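\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[skip=10pt plus1pt, indent=20pt]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{restated}{Theorem \ref{T: main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}

\title{On affine dispersers, depth-three circuits and Reed-Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\subsection*{Abstract}
\end{center}
A function $f\colon\F_2^n\to\F_2$ is an affine disperser for dimension $k$ if it is constant on no $k$-dimensional affine subspace. Cohen and Tal showed by a probabilistic argument that affine dispersers for dimension $O(\log n)$ can be computed by XOR-AND-XOR circuits of polynomial size. We construct such circuits in deterministic polynomial time. The functions we obtain have algebraic degree $O(\log n)$. Their dimension and degree are best possible up to constant factors, and their depth cannot be reduced. Moreover, they retain almost all of their degree on every affine subspace of dimension $k$, and so do their derivatives of order at most $\log n$ in independent directions. The proof combines the minimum distance of Reed-Muller codes with interpolation on a product of curves, and uses a known non-malleable extractor on inputs of logarithmic length.

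\noindent
\textbf{Keywords:} affine disperser, explicit construction, depth-three circuit, algebraic degree, Reed-Muller code, non-malleable extractor\\
\textbf{MSC (2020):} 68Q06, 68Q87, 94D10, 11T71

\section{Introduction}
\label{sec:introduction}

An affine disperser for dimension $k$ is a Boolean function on $\F_2^n$ which takes both values on every affine subspace of dimension $k$. It is called an affine extractor if it is nearly balanced on each such subspace. Every Boolean function is constant on some affine subspace of dimension $\log n-O(1)$, while a random function is an affine extractor for dimension $O(\log n)$. Matching this by an explicit function took a long time. Linear dimension was reached in \cite{BKSSW,Bourgain}, dimension $O(n^{4/5})$ by Ben-Sasson and Kopparty~\cite{BSK}, dimension $n^{o(1)}$ by Shaltiel~\cite{Shaltiel}, and polylogarithmic dimension by Li~\cite{Li16}. After further progress in \cite{CGL21}, Li~\cite{Li23} obtained affine extractors with constant error for dimension $O(\log n)$. We refer to \cite{DG} for a recent account, which also covers extractors with small error.

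A second question is how simple an affine disperser can be. Cohen and Tal~\cite{CT} studied it for two measures, algebraic degree and circuit depth. They proved that a polynomial of degree $d$, where $2\le d\le(\log n)/10$, is constant on an affine subspace of dimension $\Omega(d\,n^{1/(d-1)})$, and that this is tight. In particular, a disperser for dimension $O(\log n)$ has degree $\Omega(\log n)$. They also showed that polynomial-size circuits of depth two with AND, OR and XOR gates cannot compute such a disperser, whereas XOR-AND-XOR circuits of polynomial size can even compute affine extractors for dimension $O(\log n)$. Further shallow circuits for affine extractors were found by Huang, Ivanov and Viola~\cite{HIV}.

These upper bounds are not explicit, which leaves the problem of constructing functions that attain them. Explicit polynomials of constant degree, and hence explicit circuits of small depth, are known for dimension linear in $n$ \cite{BSK,Bourgain}. The constructions for small dimension in \cite{CGL21,Li16,Li23} compose many extractors and end with a resilient function, such as majority. As far as we know, no explicit disperser for dimension $O(\log n)$ was known to have either logarithmic degree or a polynomial-size circuit of depth three.

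In this paper, we construct a function with both properties. For $S\subseteq\F_2^n$ we write $f_S(x)=\sum_{a\in S}f(x+a)$.

\begin{thm}\label{T: main}
For every $\eta\in(0,1)$ there are a constant $C$ and a deterministic algorithm which, given a sufficiently large $n$, outputs in time $n^C$ an integer $k\le C\log n$ and an XOR-AND-XOR circuit computing a function $f\colon\F_2^n\to\F_2$ with the following properties.
\begin{enumerate}
\item The degree of $f$ is at most $(1+\eta)k$.
\item If $1\le|S|\le n$, then the restriction of $f_S$ to any affine subspace of dimension $k$ has degree greater than $(1-\eta)k$.
\end{enumerate}
In particular, $f$ is an affine disperser for dimension $k$.
\end{thm}

This solves the construction problem for dispersers of logarithmic dimension. The theorem does not give an extractor, and the constant $C$ is very large. Taking $|S|=2$ shows that $f$ is also a directional affine disperser in the sense of Gryaznov, Pudl\'ak and Talebanfard~\cite{GPT}. Explicit directional dispersers for dimension $O(\log n)$, without bounds on degree or depth, are due to Li and Zhong~\cite{LZ}.

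Our function has the form $f(x)=\sum_j\one_{H_j}(E_jx)$. The $E_j$ are polynomially many linear maps with $O(\log n)$ output bits, at least one of which is injective on any given $k$-dimensional subspace. The task is to prevent the other summands from cancelling the one that belongs to this map. Enumerating linear maps and treating each according to its index is the approach of correlation breakers with advice \cite{CGL21,CGL16}. Those objects need entropy at least linear in the number of summands that they separate, and here this number is exponential in $k$. We instead choose the sets $H_j$ to be sparse, so that they only have to be compared in pairs. For this we use a non-malleable extractor of Chattopadhyay and Zuckerman~\cite{CZ}.

The difficulty comes from maps $E_j$ that lose rank on the subspace, since their summands need not be sparse. A summand of very small rank has small degree. We remove the summands of intermediate rank by multiplying with a polynomial of low degree. If $f$ had small degree on the subspace, what remains would be a non-zero Reed-Muller codeword whose weight is below the minimum distance. Sorting the gates of a depth-three circuit by rank goes back to Grigoriev and Karpinski~\cite{GK} and Grigoriev and Razborov~\cite{GR}, and our dimension count is in the spirit of Smolensky's use of Hilbert functions~\cite{Smolensky}.

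Section~\ref{sec:preliminaries} collects the definitions and the known results that we use. In Section~\ref{sec:sets} we construct the sets $H_j$, and in Section~\ref{sec:degree} we show that they cannot cancel. Section~\ref{sec:disperser} contains the proof of Theorem~\ref{T: main} and two corollaries. We end with some open problems.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Boolean functions and circuits}

Logarithms are to base $2$. A \emph{$k$-flat} is an affine subspace of dimension $k$. The words linear, affine, rank and dimension always refer to $\F_2$, also when the spaces are built from extension fields. The rank and kernel of an affine map are those of its linear part. The indicator function of a set $H$ is denoted by $\one_H$ and takes values in $\F_2$.

The \emph{degree} of a Boolean function on a flat is the degree of its algebraic normal form in any system of affine coordinates. Composing with an affine map does not increase the degree. Consequently, a function which factors through an affine map of rank $r$ has degree at most $r$.

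\begin{defn}
An \emph{XOR-AND-XOR circuit} is an expression $\sum_p\prod_r\lambda_{p,r}(x)$ in which every $\lambda_{p,r}\colon\F_2^n\to\F_2$ is affine.
\end{defn}

Let $\tr\colon\F_{2^h}\to\F_2$ be the trace. We need Weil's bound in the following form \cite[Theorem~5.38]{LN}.

\begin{prop}\label{P: Weil}
If $P\in\F_{2^h}[z]$ has odd degree $d$, then $\bigl|\sum_{z\in\F_{2^h}}(-1)^{\tr(P(z))}\bigr|\le(d-1)2^{h/2}$.
\end{prop}

\subsection{Reed-Muller codes}

The Boolean functions of degree at most $d$ on a $k$-flat form the Reed-Muller code $\RM(d,k)$. The \emph{weight} of a function is the size of its support. Let $\mathrm H$ denote the binary entropy function. The following facts can be found in \cite{MS}.

\begin{prop}\label{P: RM}
Let $0\le d\le k$.
\begin{enumerate}
\item Every non-zero word of $\RM(d,k)$ has weight at least $2^{k-d}$.
\item The dimension of $\RM(d,k)$ is $\sum_{i\le d}\binom ki$. If $d\le pk$ with $p\le1/2$, this is at most $2^{\mathrm H(p)k}$.
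\end{enumerate}
\end{prop}

\subsection{Non-malleable extractors}

A random variable has \emph{min-entropy} at least $b$ if it takes no value with probability greater than $2^{-b}$. Two random variables are \emph{$\varepsilon$-close} if the probabilities that they assign to any event differ by at most $\varepsilon$. Seedless non-malleable extractors were introduced by Cheraghchi and Guruswami~\cite{CG}. The next theorem was proved with $w=10$ by Chattopadhyay and Zuckerman~\cite{CZ}, and later with $w=2$ by Li~\cite{Li23}. Either version is sufficient for us.

\begin{thm}\label{T: nm}
There are an integer $w\ge2$ and a constant $\delta\in(0,1)$ such that, for all sufficiently large $\nu$, there is a function
\[
\nm\colon(\{0,1\}^\nu)^w\to\{0,1\}^{\lfloor\delta\nu\rfloor},
\]
computable in time $2^{O(\nu)}$, with the following property. Let $X=(X_1,\dots,X_w)$ consist of independent random variables of min-entropy at least $(1-\delta)\nu$. Let $g_1,\dots,g_w$ be maps from $\{0,1\}^\nu$ to itself without fixed points, and put $X'=(g_1(X_1),\dots,g_w(X_w))$. Then $(\nm(X),\nm(X'))$ is $2^{-\delta\nu}$-close to $(R,\nm(X'))$, where $R$ is uniform and independent of $X$.
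\end{thm}

In particular, $\nm(X)$ is $2^{-\delta\nu}$-close to uniform. Both properties survive if the output is truncated. The cited constructions are much faster than stated, but we only apply them with $\nu=O(\log n)$.

\section{Sparse sets with small affine overlaps}
\label{sec:sets}

In this section, we construct a family of sets $H_j$. Each of them has many points in every flat of small codimension (Proposition~\ref{P: size}), and an affine map with a small kernel can send only few points of one set into another (Proposition~\ref{P: overlap}). We first fix the parameters for the rest of the paper.

\begin{notation}\label{N: parameters}
Let $\eta\in(0,1)$, and let $w$ and $\delta$ be as in Theorem~\ref{T: nm}. Put $\gamma=\lceil(40w+25)/\delta\rceil$, and choose an integer $\tau\ge2$ such that
\[
(w+1)\gamma\,\mathrm H(1/\tau)\le1\qquad\text{and}\qquad2^{1-\tau}\le\eta.
\]
Let $K_s=2^\tau+s$ for $1\le s\le w$, and let $t=\gamma(K_1+\dots+K_w)$. These numbers do not depend on $n$. Now set
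\begin{gather*}
e=\lceil\log(2tn)\rceil,\qquad m=te,\qquad h=\gamma m,\qquad \ell=tm,\\
k=\ell-m,\qquad c=(w+1)h,\qquad D=w\lceil h/\tau\rceil.
\end{gather*}
All of these are $\Theta(\log n)$. We always assume that $n$, and hence $m$, is sufficiently large.
\end{notation}

Since $t-1\ge\gamma w2^\tau$, we have
\begin{equation}\label{E: c}
m\le c\le2^{1-\tau}k\le\eta k.
\end{equation}
Once $h\ge w\tau$, we also have $D\le c/\tau$. The choice of $\tau$ gives $c/\tau\le c\,\mathrm H(1/\tau)\le m$, and so
\begin{equation}\label{E: D}
D\le m\qquad\text{and}\qquad\dim\RM(D,c)\le2^m.
\end{equation}

Let $F=\F_{2^h}$. As $\ell=h(K_1+\dots+K_w)$, we may identify $\F_2^\ell$ with $F^{K_1}\times\dots\times F^{K_w}$. We call the factors \emph{blocks}. Define
\[
\phi_s(z)=(z,z^3,z^5,\dots,z^{2K_s-1})\in F^{K_s},\qquad
\Phi(z_1,\dots,z_w)=(\phi_1(z_1),\dots,\phi_w(z_w)),
\]
and put $B=\Phi(F^w)$. Thus $|B|=2^{wh}$. The points of the curve $\phi_s(F)$ are, apart from zero, the columns of a parity-check matrix of a BCH code, and the first two parts of the next lemma are familiar in that setting. Throughout, $Z=(Z_1,\dots,Z_w)$ is uniform on $F^w$.

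\begin{lem}\label{L: curve}
The following hold.
\begin{enumerate}
\item If $U\subseteq\F_2^\ell$ is a flat of codimension $r$, then $|\Pr[\Phi(Z)\in U]-2^{-r}|\le2^{-40m}$. The same is true for $\phi_s(Z_s)$ and flats of $F^{K_s}$.
\item If four points of $\phi_s(F)$ sum to zero, then they form two equal pairs.
\item Every function $B\to\F_2$ is the restriction of a function of degree at most $D$ on $\F_2^\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
A non-zero linear functional on $F^{K_s}$, composed with $\phi_s$, has the form $\tr(P(z))$, where $P$ has odd degree less than $2K_s$. By Proposition~\ref{P: Weil}, the corresponding character has mean at most $2K_w2^{-h/2}$ in absolute value. This is at most $2^{-40m}$ because $h\ge105m$. The $Z_s$ are independent, so the same bound holds for every nontrivial character of $\Phi(Z)$. The real-valued indicator of a flat of codimension $r$ is an average of $2^r$ signed characters, of which exactly one is the constant $1$ and the others are nontrivial. This proves the first part.

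Suppose that the images of $z_1,z_2,z_3,z_4$ under $\phi_s$ sum to zero. Then $z_4=z_1+z_2+z_3$, and
\[
0=z_1^3+z_2^3+z_3^3+z_4^3=(z_1+z_2)(z_1+z_3)(z_2+z_3).
\]
Hence two of the $z_i$ are equal, and then so are the other two.

For the third part, write a given function $F\to\F_2$ as $\tr(P(z))$ with $\deg P<2^h$. Expanding the exponent in base $2^\tau$ expresses each monomial of $P$ as a constant times at most $\lceil h/\tau\rceil$ factors $(z^u)^{2^v}$, where $u<2^\tau$ is odd. Each factor is a linear function of $\phi_s(z)$. Therefore the given function has degree at most $\lceil h/\tau\rceil$ in the binary coordinates of $\phi_s(z)$. Taking a product over the $w$ blocks, we obtain the indicator of any point of $B$, as a function on $B$, in degree at most $D$. These indicators span all functions on $B$.
\end{proof}

We call the elements of $\{0,1\}^{2m}$ \emph{labels}. Put $\nu=h+2m$, and regard a pair $(j,z)$ of a label and an element of $F$ as a string of length $\nu$. Note that
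\begin{equation}\label{E: nu}
\delta\nu\ge(40w+25)m,\qquad\text{and hence}\qquad(1-\delta)\nu\le h-(40w+23)m.
\end{equation}

\begin{defn}\label{D: sets}
For a label $j$ and $z\in F^w$, let $N_j(z)$ consist of the first $5m$ bits of $\nm((j,z_1),\dots,(j,z_w))$. We define
\[
H_j=\{\Phi(z):z\in F^w,\ N_j(z)=0\}\subseteq B.
\]
\end{defn}

Call a subset of $F$ \emph{large} if it has at least $2^{h-(40w+10)m}$ elements. A \emph{large box} is a product of $w$ large sets. Suppose that each factor of $F^w$ is partitioned into at most $2^{40wm}$ cells. The cells which are not large cover at most a fraction $2^{-10m}$ of each factor. Thus, in the resulting partition of $F^w$ into boxes,
\begin{equation}\label{E: small}
\Pr[\text{the box containing $Z$ is not large}]\le w2^{-10m}.
\end{equation}
The next lemma is the only place where the extractor property is used.

\begin{lem}\label{L: box}
Let $Y$ be uniform on a large box $C_1\times\dots\times C_w$, and let $i\ne j$ be labels.
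\begin{enumerate}
\item We have $\Pr[N_j(Y)=0]\ge2^{-5m-1}$.
\item If the maps $\pi_s\colon C_s\to F$ have fibres of size at most $2^{13m}$, then
\[
\Pr[N_j(Y)=0\text{ and }N_i(\pi_1(Y_1),\dots,\pi_w(Y_w))=0]\le2^{1-10m}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $\varepsilon=2^{-\delta\nu}$, so that $\varepsilon\le2^{-10m-1}$. The variables $(j,Y_s)$ are independent, and by \eqref{E: nu} they have min-entropy at least $(1-\delta)\nu$. Hence $\Pr[N_j(Y)=0]\ge2^{-5m}-\varepsilon$, which gives the first part.

The variables $(i,\pi_s(Y_s))$ are also independent, and their min-entropy is at least $h-(40w+23)m\ge(1-\delta)\nu$. So the second of the two events has probability at most $2^{-5m}+\varepsilon$. Since $i\ne j$, the assignment $(j,z)\mapsto(i,\pi_s(z))$ extends to a map $g_s$ on $\{0,1\}^\nu$ without fixed points. By Theorem~\ref{T: nm}, both events occur with probability at most $2^{-5m}(2^{-5m}+\varepsilon)+\varepsilon\le2^{1-10m}$.
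\end{proof}

\begin{prop}\label{P: size}
If $U\subseteq\F_2^\ell$ is a flat of codimension $m$ and $j$ is a label, then $|H_j\cap U|\ge2^{-6m-2}|B|$.
\end{prop}

\begin{proof}
Write $U=\{y:\lambda_1(y_1)+\dots+\lambda_w(y_w)=u\}$ with linear maps $\lambda_s\colon F^{K_s}\to\F_2^m$. Partition the $s$th factor of $F^w$ according to the value of $\lambda_s\circ\phi_s$. Then $\Phi^{-1}(U)$ is a union of boxes. By Lemma~\ref{L: curve}(1) and \eqref{E: small}, the large boxes among them have total probability at least
\[
2^{-m}-2^{-40m}-w2^{-10m}\ge2^{-m-1}.
\]
It remains to apply Lemma~\ref{L: box}(1) to each of these boxes.
\end{proof}

An affine map may mix the blocks, whereas Theorem~\ref{T: nm} only covers maps that act on each source separately. We now show that a map with a small kernel which sends many points of $B$ into $B$ is close to block diagonal. The blocks were given different dimensions so that such a map cannot permute them.

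\begin{prop}\label{P: overlap}
Let $i$ and $j$ be labels, and let $L\colon\F_2^\ell\to\F_2^\ell$ be affine. Assume that either $L$ is a translation by a non-zero vector, or $i\ne j$ and $\dim\ker L\le12m$. Then
\[
|H_j\cap L^{-1}(H_i)|\le(w+2)2^{-10m}|B|.
\]
\end{prop}

\begin{proof}
First let $L(y)=y+u$, and choose $s$ with $u_s\ne0$. By Lemma~\ref{L: curve}(2), at most two elements $z\in F$ satisfy $\phi_s(z)+u_s\in\phi_s(F)$. Hence $|B\cap L^{-1}(B)|\le2^{1-h}|B|$, which is enough.

Now let $i\ne j$ and $\dim\ker L\le12m$. Write the $r$th block of $L(y)$ as $u_r+\sum_sL_{rs}y_s$, where $L_{rs}\colon F^{K_s}\to F^{K_r}$ is linear. Call the pair $(r,s)$ \emph{heavy} if $L_{rs}$ has rank at least $40m$. We distinguish two cases.

\noindent\underline{Case 1:} There are heavy pairs $(r,s)$ and $(r,s')$ with $s\ne s'$. Fix all coordinates of $Z$ except $Z_s$ and $Z_{s'}$. The $r$th block of $L(\Phi(Z))$ is then a sum $X+Y$, where $X$ is a translate of $L_{rs}\phi_s(Z_s)$ and $Y=L_{rs'}\phi_{s'}(Z_{s'})$. These variables are independent. By Lemma~\ref{L: curve}(1), neither takes any value with probability greater than $\theta=2^{1-40m}$.

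Let $\rho=\Pr[X+Y\in\phi_r(F)]$, and let $X',Y'$ be independent copies of $X,Y$. Two applications of the Cauchy-Schwarz inequality show that
\[
X+Y,\quad X'+Y,\quad X+Y',\quad X'+Y'
\]
all lie on $\phi_r(F)$ with probability at least $\rho^4$. These four points sum to zero. When they lie on the curve, Lemma~\ref{L: curve}(2) forces $X=X'$, $Y=Y'$ or $X+Y=X'+Y'$. Each of these events has probability at most $\theta$. Therefore $\rho^4\le3\theta$, and $\rho\le2^{1-10m}$. Averaging over the fixed coordinates gives $|B\cap L^{-1}(B)|\le2^{1-10m}|B|$.

\noindent\underline{Case 2:} For each $r$ there is at most one heavy pair $(r,s)$. The restriction of $L$ to the $s$th block has rank at least $K_sh-12m>40wm$. So for each $s$ there is at least one heavy pair $(r,s)$. It follows that the heavy pairs are $(\sigma(s),s)$ for a permutation $\sigma$. Comparing ranks once more gives
\[
K_sh-12m\le K_{\sigma(s)}h+40wm.
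\]
As $h>(40w+12)m$, we get $K_{\sigma(s)}\ge K_s$ for every $s$. Thus $\sigma$ is the identity.

Partition the $s$th factor of $F^w$ according to the value of $(L_{rs}\phi_s(z))_{r\ne s}$. This gives at most $2^{40wm}$ cells. Let $C_1\times\dots\times C_w$ be a large box of the resulting partition. There are vectors $u_s'$ such that, for $z$ in this box, the $s$th block of $L(\Phi(z))$ is $L_{ss}\phi_s(z_s)+u_s'$. For $x\in C_s$, define $\pi_s(x)$ by
\[
\phi_s(\pi_s(x))=L_{ss}\phi_s(x)+u_s'
\]
if the right-hand side lies on $\phi_s(F)$, and put $\pi_s(x)=x$ otherwise.

If $x,x'\in C_s$ give the same right-hand side, then $\phi_s(x)+\phi_s(x')$, placed in the $s$th block, belongs to $\ker L$. So the fibres of $\pi_s$ have size at most $2^{12m}+1\le2^{13m}$. Every $z$ in the box with $\Phi(z)\in H_j\cap L^{-1}(H_i)$ satisfies
\[
N_j(z)=0\qquad\text{and}\qquad N_i(\pi_1(z_1),\dots,\pi_w(z_w))=0.
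\]
By Lemma~\ref{L: box}(2), such points form a fraction at most $2^{1-10m}$ of the box. Adding the contribution \eqref{E: small} of the boxes that are not large completes the proof.
\end{proof}

\section{On the degree of sums of affine preimages}
\label{sec:degree}

We now pass from pairs of sets to sums with exponentially many terms. No assumption is made on the ranks of the maps in the following theorem.

\begin{thm}\label{T: degree}
Let $U\subseteq\F_2^\ell$ be a $k$-flat, let $j$ be a label, and let $M<2^{3m}$. For $1\le p\le M$, let $i_p$ be a label and let $L_p\colon U\to\F_2^\ell$ be affine. Assume that $L_p$ is a translation by a non-zero vector whenever $i_p=j$. Then the function
\[
g(y)=\one_{H_j}(y)+\sum_{p=1}^M\one_{H_{i_p}}(L_p(y))
\]
on $U$ has degree greater than $k-c$.
\end{thm}

\begin{proof}
Let $\kappa_p=\dim\ker L_p$, and write $g=g_0+g_1+g_2$ as follows. The function $g_0$ is the sum of $\one_{H_j}$ and the terms with $\kappa_p<11m$. The function $g_1$ is the sum of the terms with $11m\le\kappa_p<c$, and $g_2$ is the sum of those with $\kappa_p\ge c$. Each term of $g_2$ factors through an affine map of rank at most $k-c$, so $\deg g_2\le k-c$.

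We first consider $g_0$. It has at most $2^{3m}$ terms, each of weight at most $2^{11m}|B|$. Hence
\begin{equation}\label{E: weight}
\text{the weight of $g_0$ is at most }2^{wh+14m}.
\end{equation}
Let $T$ be the set of points of $H_j\cap U$ at which all other terms of $g_0$ vanish. Then $g_0=1$ on $T$. The flat $U$ has codimension $m$, so a map $L_p$ with $\kappa_p<11m$ extends to an affine map on $\F_2^\ell$ whose kernel has dimension at most $12m$. We extend translations as translations. Propositions~\ref{P: size} and~\ref{P: overlap} now give
\begin{equation}\label{E: T}
|T|\ge\bigl(2^{-6m-2}-2^{3m}(w+2)2^{-10m}\bigr)|B|>2^{1-7m}|B|.
\end{equation}

Next, consider a term of $g_1$. The image of $L_p$ is a flat of codimension at least $11m$. By Lemma~\ref{L: curve}(1), it contains at most $2^{1-11m}|B|$ points of $B$. The preimage of each of these points is a flat of dimension $\kappa_p<c$. Thus the support of $g_1$ is covered by at most $2^{1-8m}|B|$ flats of dimension less than $c$.

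Let $\mathcal P$ be the space of functions of degree at most $D$ on $U$, and let $\mathcal P_0$ be the subspace of those that vanish on all these flats. By \eqref{E: D}, each flat imposes at most $2^m$ linear conditions. So $\mathcal P_0$ has codimension at most $2^{1-7m}|B|$ in $\mathcal P$, and this is less than $|T|$ by \eqref{E: T}. On the other hand, $T\subseteq B$, so the restriction map $\mathcal P\to\F_2^T$ is surjective by Lemma~\ref{L: curve}(3). It therefore cannot vanish on $\mathcal P_0$. We obtain a function $Q$ of degree at most $D$ with
\[
Qg_1=0\qquad\text{and}\qquad Qg_0\ne0.
\]

Suppose that $\deg g\le k-c$. Then $Qg_0=Q(g+g_2)$ is a non-zero word of $\RM(k-c+D,k)$. By Proposition~\ref{P: RM} and \eqref{E: D}, its weight is at least
\[
2^{c-D}\ge2^{wh+h-m}>2^{wh+14m}.
\]
Its support is contained in that of $g_0$, which contradicts \eqref{E: weight}.
\end{proof}

\section{Explicit affine dispersers of depth three}
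\label{sec:disperser}

In this section, we prove the main theorem, which we recall here.

\begin{restated}
For every $\eta\in(0,1)$ there are a constant $C$ and a deterministic algorithm which, given a sufficiently large $n$, outputs in time $n^C$ an integer $k\le C\log n$ and an XOR-AND-XOR circuit computing a function $f\colon\F_2^n\to\F_2$ with the following properties.
\begin{enumerate}
\item The degree of $f$ is at most $(1+\eta)k$.
\item If $1\le|S|\le n$, then the restriction of $f_S$ to any affine subspace of dimension $k$ has degree greater than $(1-\eta)k$.
\end{enumerate}
In particular, $f$ is an affine disperser for dimension $k$.
\end{restated}

It remains to provide the linear maps. We use the standard device of trying all ways to cut the input into a constant number of pieces, see for example \cite{BKSSW}, and hash every piece with the same seed. For a partition $\mathcal I=(I_1,\dots,I_t)$ of $\{1,\dots,n\}$ into consecutive non-empty intervals and for $\alpha\in\F_{2^m}$, define
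\[
E_{\mathcal I,\alpha}(x)=\Bigl(\sum_{i\in I_1}x_i\alpha^{i-1},\ \dots,\ \sum_{i\in I_t}x_i\alpha^{i-1}\Bigr)\in\F_{2^m}^t.
\]
We identify $\F_{2^m}^t$ linearly with $\F_2^\ell$. There are at most $n^t2^m\le2^{2m}$ pairs $(\mathcal I,\alpha)$. We give them distinct labels, let $J$ be the set of labels used, and write $E_j$ for the map with label $j$.

\begin{lem}\label{L: maps}
Let $W\subseteq\F_2^n$ be a linear subspace of dimension $k$, and let $A$ be a set of at most $n$ non-zero vectors of $\F_2^n$. Then there is a label $j\in J$ such that $E_j$ is injective on $W$ and $E_ja\ne0$ for all $a\in A$.
\end{lem}

\begin{proof}
Put $b=m-e$, so that $k=tb$ and $n\le2^b$. The dimension of the space of vectors of $W$ supported on $\{1,\dots,i\}$ grows from $0$ to $k$ in steps of at most one. We can therefore choose $\mathcal I$ such that, for each $r$, the space $W_r$ of vectors of $W$ supported on $I_1\cup\dots\cup I_r$ has dimension $rb$. Put $W_0=\{0\}$. Restriction to $I_r$ has kernel $W_{r-1}$ on $W_r$, so its image has $2^b-1$ non-zero elements.

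For every $r$ and each of these elements $x$, take the polynomial $\sum_{i\in I_r}x_iX^{i-1}$. For each $a\in A$, also take the polynomial $\sum_{i\in I_r}a_iX^{i-1}$ for one interval $I_r$ on which $a$ does not vanish. We have listed fewer than $2t2^b$ non-zero polynomials of degree less than $n$. Together they have fewer than $2tn2^b\le2^m$ roots, so some $\alpha\in\F_{2^m}$ is a root of none of them.

Clearly $E_{\mathcal I,\alpha}a\ne0$ for all $a\in A$. If $x\in W$ is non-zero, let $r$ be minimal with $x\in W_r$. Then $x$ does not vanish on $I_r$, and so the $r$th coordinate of $E_{\mathcal I,\alpha}x$ is non-zero.
\end{proof}

\noindent\textbf{The disperser}: With the sets $H_j$ from Definition~\ref{D: sets}, we define
\begin{equation}\label{E: f}
f(x)=\sum_{j\in J}\one_{H_j}(E_jx)=\sum_{j\in J}\ \sum_{y\in H_j}\ \prod_{r=1}^{\ell}\bigl((E_jx)_r+y_r+1\bigr),
\end{equation}
where the subscript $r$ now refers to the binary coordinates of $\F_2^\ell$.

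\begin{proof}[Proof of Theorem~\ref{T: main}]
The right-hand side of \eqref{E: f} is an XOR-AND-XOR circuit with at most $2^{2m+wh}$ products. The fields $\F_{2^m}$ and $\F_{2^h}$ can be constructed by exhaustive search, and each $H_j$ can be listed by evaluating $N_j$ on all of $F^w$. Since $m$, $h$, $\nu$ and $\ell$ are $O(\log n)$, the circuit can be written down in time polynomial in $n$. We also have $k=O(\log n)$, and \eqref{E: c} gives $\deg f\le\ell=k+m\le(1+\eta)k$.

Let $V$ be a $k$-flat with direction space $W$, let $1\le|S|\le n$, and fix $a_0\in S$. By Lemma~\ref{L: maps}, there is a label $j\in J$ such that $E_j$ is injective on $W$ and $E_j(a+a_0)\ne0$ for all $a\in S\setminus\{a_0\}$. The map $x\mapsto E_j(x+a_0)$ is an affine bijection from $V$ onto a $k$-flat $U\subseteq\F_2^\ell$. Let $\psi\colon U\to V$ be its inverse, and put $L_{i,a}(y)=E_i(\psi(y)+a)$. Then
\[
f_S(\psi(y))=\sum_{i\in J}\sum_{a\in S}\one_{H_i}(L_{i,a}(y)).
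\]
This sum has at most $2^{2m}n\le2^{3m}$ terms. For $i=j$ we have $L_{j,a}(y)=y+E_j(a+a_0)$. This is the identity if $a=a_0$, and a translation by a non-zero vector otherwise. Hence Theorem~\ref{T: degree} applies, and the restriction of $f_S$ to $V$ has degree greater than $k-c\ge(1-\eta)k$. The choice $S=\{0\}$ shows that $f$ is not constant on $V$.
\end{proof}

\begin{remark}
The degree on a $k$-flat cannot always be as large as $k$. A function has degree $k$ on every $k$-flat precisely when its sum over every $k$-flat is non-zero, and Carlet~\cite{Carlet} observed that no Boolean function has this property for $1\le k<n$.
\end{remark}

Write $D_af(x)=f(x+a)+f(x)$. If $a_1,\dots,a_r$ are linearly independent and $S$ is their span, then $D_{a_1}\cdots D_{a_r}f=f_S$. This gives the following.

\begin{cor}\label{C: derivatives}
Let $f$ and $k$ be as in Theorem~\ref{T: main}. If $r\le\log n$ and $a_1,\dots,a_r$ are linearly independent, then $D_{a_1}\cdots D_{a_r}f$ is an affine disperser for dimension $k$.
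\end{cor}

A function is \emph{$p$-mixed} if, for every set of $p$ variables, the $2^p$ assignments to these variables give distinct subfunctions. Every read-once branching program for a $p$-mixed function has at least $2^p-1$ nodes \cite[Chapter~16]{Jukna}. A polynomial-time function that needs size $2^{n-O(\log n)}$ was given by Li~\cite{Li23}. We obtain this bound for an explicit circuit of depth three.

\begin{cor}
Every read-once branching program computing the function $f$ from Theorem~\ref{T: main} has at least $2^{n-O(\log n)}$ nodes.
\end{cor}

\begin{proof}
Two distinct assignments to the same $n-k$ variables define $k$-flats $V$ and $V+a$, where $a\ne0$ is supported on these variables. If they gave the same subfunction, then $D_af$ would vanish on $V$, contrary to Corollary~\ref{C: derivatives}. So $f$ is $(n-k)$-mixed.
\end{proof}

\section{Open problems}

The circuits of Cohen and Tal compute extractors. Our proof bounds the degree of $f$ on a flat, but gives no useful bound on its bias.

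\begin{problem}
Are there explicit XOR-AND-XOR circuits of polynomial size which compute affine extractors with constant error for dimension $O(\log n)$?
\end{problem}

The constant in Theorem~\ref{T: main} is large because the length of the curves $\phi_s$ is exponential in $\tau$. For a random function the dimension is $(1+o(1))\log n$.

\begin{problem}
Is there an explicit affine disperser for dimension $(1+o(1))\log n$?
\end{problem}

Finally, Theorem~\ref{T: main} attains the trade-off between degree and dimension from \cite{CT} at its logarithmic end. Our argument needs polynomially sparse summands, and so by Proposition~\ref{P: RM} it cannot work with degree $o(\log n)$.

\begin{problem}
Given $\varepsilon>0$, is there an explicit polynomial over $\F_2$ of constant degree which is an affine disperser for dimension $n^\varepsilon$?
\end{problem}

\end{document}
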